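\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\Ker}{Ker}
\DeclareMathOperator{\Coker}{Coker}
\DeclareMathOperator{\pd}{pd}
\DeclareMathOperator{\id}{id}
\newcommand{\cD}{\mathcal D}
\newcommand{\cK}{\mathcal K}
\newcommand{\cH}{\mathcal H}
\newcommand{\cU}{\mathcal U}
\newcommand{\cV}{\mathcal V}
\newcommand{\cP}{\mathcal P}
\newcommand{\GP}{\mathcal{GP}}
\newcommand{\G}{\mathcal G_\infty}
\newcommand{\dt}{\otimes^{\mathbf L}}

\begin{document}
\begin{center}
{\large\bf One-sided Auslander-type Conditions and the Failure of\\ Weakly-Gorenstein Symmetry}
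\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\begin{abstract}
We disprove the weakly-Gorenstein symmetry conjecture. Over any field that is not algebraic over a finite field, there are finite-dimensional algebras of arbitrarily large dominant dimension that are right but not left weakly Gorenstein. In the positive direction, we characterize Gorenstein Artin algebras under an Auslander-type condition on one side only. If the $i$-th term of the minimal injective coresolution of $_RR$ has projective dimension at most $i+2$ for all $i\geq0$, then $R$ is Gorenstein as soon as it is weakly Gorenstein on either side, or has finite self-injective dimension on either side. In particular, the Gorenstein symmetry conjecture holds in self-injective dimension at most two.
\end{abstract}

\section{\bf Introduction}

An Artin algebra $R$ is {\it Gorenstein} when both self-injective dimensions $\id_RR$ and $\id_{R^{op}}R$ are finite. Let $E^i({}_RR)$, $i\geq0$, be the terms of the minimal injective coresolution of $_RR$. One writes $_RR\in\G(m)$ if $\pd_RE^i({}_RR)\leq i+m$ for all $i\geq0$. These are the {\it Auslander-type conditions} of Huang and Iyama \cite{HI}. The case $m=0$ is the Auslander condition, and for $m=1$ the algebra is called {\it left quasi Auslander}. Auslander and Reiten \cite{AR2} conjectured that the Auslander condition forces $R$ to be Gorenstein. A counterexample has recently been given in \cite{O}, so it is natural to ask what has to be added.

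Following Ringel and Zhang \cite{RZ}, $R$ is {\it left weakly Gorenstein} if every finitely generated left module $X$ with $\Ext^{\geq1}_R(X,R)=0$ is Gorenstein projective. The first algebras without this property are due to Jorgensen and \c Sega \cite{JS2}. Marczinzik \cite{M} asked whether the property is left-right symmetric. Huang \cite{H2} formulated this as the first of the following two conjectures.

\vspace{0.2cm}
{\bf Weakly-Gorenstein Symmetry Conjecture} ({\bf WGSC}): Left weakly Gorenstein and right weakly Gorenstein Artin algebras are the same.

\vspace{0.2cm}
{\bf Gorenstein Symmetry Conjecture} ({\bf GSC}): An Artin algebra with finite self-injective dimension on one side is Gorenstein.
\vspace{0.2cm}

The first conjecture implies the second \cite{RZ}. Huang proved both for algebras satisfying Auslander-type conditions on {\it both} sides, by showing that such an algebra is Gorenstein if it is weakly Gorenstein on one side \cite[Theorem 4.9]{H2}. For left quasi Auslander algebras {\bf GSC} holds, and right weakly Gorenstein implies Gorenstein \cite[Theorem 4.10]{H2}, but {\bf WGSC} was left open there. Li \cite{L2} proved that virtually Gorenstein algebras are weakly Gorenstein on both sides. {\bf GSC} is known in self-injective dimension at most one \cite{AR1,H1}, and its analogue for Noetherian rings fails already in dimension one \cite{Sh}.\footnote{A proof of {\bf GSC} was announced in \cite{L1}. It relies on \cite[Corollary 2.5]{L1}, which fails for $\Lambda=k[t]/(t^3)$ and the set $\{\Lambda,\Lambda/(t^2)\}$, since $\Lambda\oplus k$ is a self-extension of $\Lambda/(t^2)$. The later paper \cite{L2} lists {\bf GSC} as open.} Our aim is to weaken the hypothesis of Huang's theorem, and to show that it cannot be dropped.

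Section 2 fixes the notation and contains two lemmas. In Section 3 we impose an Auslander-type condition on one side only. Below, $\GP$ and $\cP$ denote the classes of Gorenstein projective and of projective modules.

\begin{theorem}\label{thm-A} {\rm(Theorems \ref{thm-general} and \ref{thm-two})}
Let $R$ be an Artin algebra with $_RR\in\G(m)$. Consider the following statements.
\begin{enumerate}
\item[$(1)$] $R$ is Gorenstein.
\item[$(2)$] $\id_RR<\infty$.
\item[$(3)$] $R$ is left and right weakly Gorenstein.
\item[$(4)$] $\GP(\Mod R^{op})={}^\perp\cP(\Mod R^{op})$.
\item[$(5)$] $R$ is right weakly Gorenstein.
\item[$(6)$] $\id_{R^{op}}R<\infty$.
\item[$(7)$] $R$ is left weakly Gorenstein.
\item[$(8)$] $\GP(\Mod R)={}^\perp\cP(\Mod R)$.
\end{enumerate}
For every $m$, statements $(1)$--$(4)$ are equivalent, and so are $(6)$--$(8)$. If $m\leq2$, then all eight statements are equivalent.
\end{theorem}

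Applying this to $R$ and to $R^{op}$ recovers \cite[Theorem 4.9]{H2}. In Section 4 we show that {\bf WGSC} is false, even if the Auslander condition holds in any prescribed finite range of degrees.

\begin{theorem}\label{thm-B} {\rm(Theorem \ref{thm-counter})}
Let $k$ be a field that is not algebraic over a finite field, and let $s\geq0$. There is a finite-dimensional $k$-algebra of dominant dimension at least $s$ that is right weakly Gorenstein but not left weakly Gorenstein. For $s=0$ there is one of dimension $43$.
\end{theorem}

The consequences for the two conjectures are as follows.
\begin{enumerate}
\item[(1)] Both hold when $_RR\in\G(2)$. In particular {\bf WGSC} holds for left quasi Auslander algebras, which answers the question left in \cite{H2}.
\item[(2)] {\bf GSC} holds in self-injective dimension at most two (Corollary \ref{cor-two}).
\item[(3)] {\bf WGSC} fails in general. The examples have no non-projective finitely generated Gorenstein projective modules, so they also give a negative answer to \cite[Question 9.2]{RZ}.
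\end{enumerate}
We do not settle {\bf GSC} in general, nor the implications $(5)\Rightarrow(1)$ and $(6)\Rightarrow(1)$ of Theorem \ref{thm-A} for $m\geq3$. The validity of $(6)\Rightarrow(1)$ for all $m$ is equivalent to {\bf GSC}.

\section{\bf Preliminaries}

Let $R$ be an Artin algebra. We write $\Mod R$ for the category of left modules, $D$ for the standard duality, and $(-)^*=\Hom(-,R)$. For a class $\mathcal X$ of modules, ${}^\perp\mathcal X$ consists of the modules $N$ with $\Ext^{\geq1}(N,\mathcal X)=0$. A {\it complete resolution} is an acyclic complex of projective modules that stays acyclic under $\Hom(-,P)$ for every projective $P$. The {\it Gorenstein projective} modules are the cycle modules of complete resolutions; for a finitely generated one, the terms can be chosen finitely generated. A complex of finitely generated projective modules is {\it minimal} if its differentials have their images in the radicals.

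Every projective module is a direct summand of a product of copies of $R$, and $\Hom_{R^{op}}(-,R)\cong D(-\otimes_RDR)$. Hence, for a complex $F$ of projective right modules, $F\otimes_RDR$ is exact at a given place if and only if $\Hom_{R^{op}}(F,P)$ is exact there for all projective $P$. The same holds for left modules. Note also that $\id_{R^{op}}R=\pd_RDR$.

The finitely generated case of the next lemma is known; see \cite[Proposition 4.7]{H2}.

\begin{lemma}\label{lem-finite}
If $\id_{R^{op}}R<\infty$, then $\GP(\Mod R)={}^\perp\cP(\Mod R)$.
\end{lemma}

\begin{proof}
Let $P_\bullet$ be a projective resolution of $N\in{}^\perp\cP(\Mod R)$. Then $DR\otimes_RP_\bullet$ is a resolution of $DR\otimes_RN$ by injective modules. Splicing it with an injective coresolution of $DR\otimes_RN$ gives an acyclic complex $J$ of injective modules. Since $\pd_RDR<\infty$, the complex $T=\Hom_R(DR,J)$ is acyclic. The functors $DR\otimes_R-$ and $\Hom_R(DR,-)$ are inverse equivalences between projective and injective modules. So $T$ is a complex of projective modules extending $P_\bullet$, and $DR\otimes_RT\cong J$ is acyclic. Thus $T$ is a complete resolution of $N$. The other inclusion always holds.
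\end{proof}

Let $\cD$ be the unbounded derived category of right $R$-modules, with standard t-structure $(\cD^{\leq0},\cD^{\geq0})$. We write $\cD^-_f$ (resp. $\cD^b_f$) for the complexes whose cohomology is finitely generated in each degree and bounded above (resp. bounded).

\begin{lemma}\label{lem-complex}
Let $0\neq Y\in\cD$ have bounded cohomology and satisfy $Y\dt_RDR=0$. Then $\GP(\Mod R^{op})\neq{}^\perp\cP(\Mod R^{op})$. If $Y\in\cD^b_f$, then $R$ is not right weakly Gorenstein.
\end{lemma}

\begin{proof}
We may assume $Y\in\cD^{\geq0}$. Represent $Y$ by a bounded above complex $F$ of projective modules, finitely generated if $Y\in\cD^b_f$. Then $\Hom(F,P)$ is acyclic for every projective $P$. So $N=\Coker(F^{-1}\to F^0)$ lies in ${}^\perp\cP(\Mod R^{op})$.

Suppose that $N$ is Gorenstein projective. It has a complete resolution $T$ that agrees with $F$ in degrees $\leq0$. Since $\Hom(F,P)$ and $\Hom(T,P)$ are acyclic for projective $P$, the identity in degrees $\leq0$ extends inductively to chain maps $f:F\to T$ and $g:T\to F$. For the same reason $gf-1$, which vanishes in degrees $\leq0$, is null-homotopic. Hence $F$ is acyclic, a contradiction.
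\end{proof}

We use two general facts about $\cD$.

\begin{enumerate}
\item[(F1)] Let $U\in\cD$ be perfect with $\Hom(U,U[i])=0$ for $i\neq0$, and put $\Gamma=\End(U)$. There is a fully faithful, coproduct-preserving triangle functor $\Psi$ from the derived category of right $\Gamma$-modules to $\cD$ with $\Psi\Gamma=U$ \cite{K}. It has a coproduct-preserving right adjoint $\Phi$, and $H^i(\Phi Y)=\Hom(U,Y[i])$. Bousfield localization \cite[Chapter 9]{N} gives natural triangles
\begin{equation}\label{eq-loc}
\Psi\Phi Y\to Y\to LY\to\Psi\Phi Y[1].
\end{equation}
Here $L$ is a coproduct-preserving triangle functor with values in $\Ker\Phi$. It is the identity on $\Ker\Phi$ and vanishes on the localizing subcategory generated by $U$.
\item[(F2)] For any $G\in\cD$, the smallest subcategory that contains $G$ and is closed under $[1]$, coproducts and extensions is the aisle of a t-structure \cite{AJS}.
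\end{enumerate}

\section{\bf One-sided Auslander-type conditions}

In this section $_RR\in\G(m)$, and $c=\max\{m-1,0\}$. Let $I$ be the direct sum of one copy of each indecomposable injective left module of finite projective dimension, and put $n=\pd_RI$. Let $U$ be the $R$-dual of the minimal projective resolution of $I$. It is a perfect complex in degrees $0,\dots,n$, and $\Hom(U,U[i])\cong\Ext^i_R(I,I)=0$ for $i\neq0$. We take $\Gamma,\Psi,\Phi,L$ as in (F1), and set $\cK=\Ker\Phi$. This subcategory is closed under products and coproducts.

We have $H^i(\Phi Y)\cong H^i(Y\dt_RI)$. So $\Phi$ preserves the properties defining $\cD^-_f$ and $\cD^b_f$. The functor $\Psi$ takes perfect complexes to perfect complexes, and complexes in degrees $\leq i$ into $\cD^{\leq i+n}$. By truncating projective resolutions, we see that it takes bounded above complexes with finitely generated cohomology modules into $\cD^-_f$. Thus $L\cD^-_f\subseteq\cD^-_f$ by \eqref{eq-loc}.

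\subsection{Arbitrary Auslander-type conditions}

\begin{lemma}\label{lem-Q}
The following hold.
\begin{enumerate}
\item[$(1)$] $LR\in\cD^{\leq c}$.
\item[$(2)$] $Y\dt_RDR=0$ for every $Y\in\cK$.
\item[$(3)$] If $LR=0$, then $\id_RR<\infty$.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $E^i=E^i({}_RR)$. Each $E^i$ is a direct summand of a finite power of $I$. The complex $E^\bullet$ is a quotient of a complex of finitely generated projective modules in non-negative degrees. Repeating this with the kernels, and using $\pd_RE^i\leq n$, we get a double complex with $n+1$ rows whose $i$-th column is a resolution of $E^i$ by finitely generated projective modules. Its total complex $X$ is bounded below and has finitely generated terms. The map $R\to E^\bullet$ lifts to a quasi-isomorphism $\iota:R\to X$.

Let $X_j$ be the quotient complex of $X$ formed by the columns $0,\dots,j$. It is quasi-isomorphic to $E^0\to\cdots\to E^j$. The complex $X^*$ is the ascending union of the $X_j^*$, and
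$$X_j^*/X_{j-1}^*\cong\mathbf R\!\Hom_R(E^j,R)[j].$$
This factor lies in $\cD^{\leq m}$, since $\pd_RE^j\leq j+m$. Hence $X^*\in\cD^{\leq m}$, and $X^*$ belongs to the localizing subcategory generated by $U$.

Let $Q$ be the cone of $\iota^*:X^*\to R$. Then $Q\in\cD^{\leq c}$. It is a bounded above complex of finitely generated projective modules, and $Q^*$ is acyclic. So $Q\dt_RDR=0$, and in particular $Q\in\cK$. As $LX^*=0$, we get $LR\cong Q$, which proves (1).

The objects $Y$ with $LY\dt_RDR=0$ form a localizing subcategory containing $R$. It is therefore all of $\cD$, which proves (2).

If $Q=0$, then $R\cong X^*$ in $\cD$. By compactness, $R$ is a direct summand of some $X_j^*$. Dualizing, $_RR$ is a direct summand of $E^0\to\cdots\to E^j$ in the derived category of left modules. So $\id_RR\leq j$.
\end{proof}

Let $\cU$ be the aisle generated by $R\oplus U$ as in (F2). The coaisle, normalized so that the heart is $\cU\cap\cV$, is
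$$\cV=\{Y\in\cD\mid H^i(Y)=0=H^i(\Phi Y)\text{ for all }i<0\}.$$
We denote the truncation and cohomology functors of this t-structure by $\tau_t$ and $H^i_t$. From the generators we obtain
\begin{equation}\label{eq-compare}
\cD^{\leq0}\subseteq\cU\subseteq\cD^{\leq n},\qquad\cD^{\geq n}\subseteq\cV\subseteq\cD^{\geq0}.
\end{equation}

\begin{lemma}\label{lem-heart}
The following hold.
\begin{enumerate}
\item[$(1)$] $\Phi$ is t-exact, where the target has its standard t-structure.
\item[$(2)$] $L\cU\subseteq\cD^{\leq c}$. Every object of $\cU\cap\cV\cap\cK$ has its cohomology in degrees $0,\dots,c$.
\item[$(3)$] If $\id_RR=\infty$, then some $H^i_t(LR)$ is a non-zero object of $\cU\cap\cV\cap\cK$.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Both $\Phi R$ and $\Phi U\cong\Gamma$ are concentrated in degree zero, so $\Phi\cU$ lies in degrees $\leq0$. By definition, $\Phi\cV$ lies in degrees $\geq0$.

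(2) The inclusion follows from $LU=0$ and Lemma \ref{lem-Q}(1). The second assertion follows because $LY\cong Y$ for $Y\in\cK$ and $\cV\subseteq\cD^{\geq0}$.

(3) All $H^i_t(LR)$ lie in $\cK$ by (1), and $LR\in\cU[-c]$. If they all vanished, then $LR\in\bigcap_i\cU[i]=0$ by \eqref{eq-compare}. This contradicts Lemma \ref{lem-Q}(3).
\end{proof}

\begin{theorem}\label{thm-general}
In Theorem \ref{thm-A}, statements $(1)$--$(4)$ are equivalent, and statements $(6)$--$(8)$ are equivalent.
\end{theorem}

\begin{proof}
$(6)\Rightarrow(8)$ is Lemma \ref{lem-finite}, and $(8)\Rightarrow(7)$ is clear.

$(7)\Rightarrow(6)$ Let $S$ be a simple left module. If $\Ext^i_R(S,R)=0$ for all $i\geq0$, then $S$ is Gorenstein projective by (7). It then embeds in a projective module, contrary to $S^*=0$. So $\Ext^i_R(S,R)\neq0$ for some $i$, and the injective envelope of $S$ is a direct summand of $E^i({}_RR)$. Thus every indecomposable injective left module has finite projective dimension, which is (6).

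$(1)\Leftrightarrow(2)$ is part of \cite[Theorem 4.6]{H2}. Lemma \ref{lem-finite} and its opposite version show that (1) implies (3) and (4).

$(3)\Rightarrow(1)$ By $(7)\Rightarrow(6)$, the number $r=\id_{R^{op}}R$ is finite. The $r$-th syzygy of any finitely generated right module then lies in ${}^\perp R$, so it is Gorenstein projective. Hence $R$ is Gorenstein by \cite[Theorem 12.3.1]{EJ}, as in \cite[Corollary 4.8]{H2}.

$(4)\Rightarrow(2)$ If $\id_RR=\infty$, then Lemma \ref{lem-heart} gives a non-zero object of $\cK$ with bounded cohomology. By Lemmas \ref{lem-Q}(2) and \ref{lem-complex}, statement (4) fails.
\end{proof}

\subsection{Small Auslander-type conditions}

From now on in this section $m\leq2$, so that $c\leq1$.

\begin{lemma}\label{lem-restrict}
If $Y\in\cD^-_f$, then $\tau_t^{\geq i}Y$ and $H^i_t(Y)$ lie in $\cD^b_f$ for all $i$. Consequently $(\cU,\cV)$ restricts to a bounded t-structure on $\cD^b_f$.
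\end{lemma}

\begin{proof}
Consider the triangle $Y''\to Y\to Y'\to Y''[1]$ with $Y''\in\cU[1]$ and $Y'\in\cV$. By Lemma \ref{lem-heart}(2), $LY''\in\cD^{\leq0}$. So $H^j(LY)\to H^j(LY')$ is surjective for $j\geq0$, and here $LY\in\cD^-_f$. Moreover $\Phi Y'=\tau^{\geq0}\Phi Y$, whence $\Psi\Phi Y'\in\cD^-_f$. By \eqref{eq-loc}, $H^j(Y')$ is finitely generated for $j\geq0$ and vanishes for $j\gg0$. It vanishes for $j<0$ because $Y'\in\cV$. Thus $Y'\in\cD^b_f$ and $Y''\in\cD^-_f$. The assertions follow by shifting and by \eqref{eq-compare}.
\end{proof}

Let $\cH=\cU\cap\cV\cap\cD^b_f$ be the heart of the restricted t-structure. Then $K_0(\cH)=K_0(\cD^b_f)$, and $\Phi$ is an exact functor from $\cH$ to finitely generated right $\Gamma$-modules. We write $\ell$ for the length of a module.

\begin{lemma}\label{lem-stable}
Assume $\id_{R^{op}}R<\infty$.
\begin{enumerate}
\item[$(1)$] Every $Z\in\cK\cap\cD^b_f$ has class zero in $K_0(\cD^b_f)$.
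\item[$(2)$] Let $(Z_j)_{j\geq1}$ be a direct (resp. inverse) system in $\cH\cap\cK$ whose maps are eventually bijective on $H^0$ (resp. $H^1$). Then its maps are eventually isomorphisms.
\end{enumerate}
\end{lemma}

\begin{proof}
(1) Every indecomposable injective left module now occurs in $I$. So $\Gamma\cong\End_R(I)^{op}$ and $R$ have the same number of simple modules. For a finitely generated right $\Gamma$-module $N$, we have $H^0_t(\Psi N)\in\cH$ by Lemma \ref{lem-restrict}, and $\Phi H^0_t(\Psi N)\cong N$ by t-exactness. Hence $\Phi$ induces a surjection between two free Grothendieck groups of the same finite rank. This map is injective, and it kills $[Z]$.

(2) The cohomology of $Z_j$ lies in degrees $0$ and $1$. By (1) and the hypothesis, there is a number $h$ with $\ell H^0(Z_j)=\ell H^1(Z_j)=h$ for all large $j$. Let $Z\in\cK$ be the homotopy colimit (resp. limit) of the system. Then $H^i(Z)$ is the colimit (resp. limit) of the $H^i(Z_j)$; in the second case, finite length gives the Mittag-Leffler condition.

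A colimit or limit of a sequence of modules of length $h$ has length at most $h$, with equality only if the maps are eventually bijective. Indeed, the colimit is the ascending union of the images of the terms, and every submodule of finite length of the limit embeds in all late terms. Thus $Z\in\cD^b_f$, and (1) gives $\ell H^0(Z)=\ell H^1(Z)$. One of these two lengths is $h$ by hypothesis, hence both are. So the maps are eventually bijective on both $H^0$ and $H^1$.
\end{proof}

\begin{proposition}\label{prop-length}
If $\id_{R^{op}}R<\infty$, then every object of $\cH$ has finite length.
\end{proposition}

\begin{proof}
Let $Y_1\subseteq Y_2\subseteq\cdots\subseteq Y$ in $\cH$. After discarding finitely many terms, the chain $\Phi Y_j$ is constant. So $Z_j=Y_j/Y_1$ lies in $\cH\cap\cK$. The functor $H^0$ is left exact on $\cH$, since $\cH\subseteq\cD^{\geq0}$. Hence the $H^0(Z_j)$ form an ascending chain of submodules of $H^0(Y/Y_1)$, which stabilizes. By Lemma \ref{lem-stable}(2), the chain $(Y_j)$ stabilizes.

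Now let $Y_1\supseteq Y_2\supseteq\cdots$ in $\cH$. As before, we may assume that $Z_j=Y_1/Y_j$ lies in $\cH\cap\cK$. In the triangle $LY_j\to LY_1\to Z_j\to LY_j[1]$ we have $H^2(LY_j)=0$ by Lemma \ref{lem-heart}(2). So the $H^1(Z_j)$ are compatible quotients of $H^1(LY_1)$, which has finite length. The maps $H^1(Z_{j+1})\to H^1(Z_j)$ are therefore eventually bijective, and Lemma \ref{lem-stable}(2) applies again.
\end{proof}

\begin{theorem}\label{thm-two}
If $_RR\in\G(2)$, then the eight statements of Theorem \ref{thm-A} are equivalent.
\end{theorem}

\begin{proof}
Clearly (3) implies (5), and (1) implies (6). By Theorem \ref{thm-general}, it remains to show that (5) and (6) both fail when $\id_RR=\infty$. In this case Lemmas \ref{lem-heart}(3) and \ref{lem-restrict} give a non-zero object $Z\in\cH\cap\cK$. By Lemmas \ref{lem-Q}(2) and \ref{lem-complex}, statement (5) fails.

Suppose that (6) holds. By Proposition \ref{prop-length}, length in $\cH$ defines a homomorphism $K_0(\cH)\to\mathbb Z$, which is positive on $[Z]$. But $[Z]=0$ by Lemma \ref{lem-stable}(1), a contradiction.
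\end{proof}

\begin{corollary}\label{cor-two}
For any Artin algebra $R$, we have $\id_{R^{op}}R\leq2$ if and only if $\id_RR\leq2$.
\end{corollary}

\begin{proof}
If $\id_{R^{op}}R\leq2$, then all injective left modules have projective dimension at most two. So $_RR\in\G(2)$, and $R$ is Gorenstein by Theorem \ref{thm-two}. The two dimensions then agree \cite[Lemma A]{Z}. The converse follows by symmetry.
\end{proof}

\section{\bf Algebras that are weakly Gorenstein on one side only}

In this section $k$ is a field that is not algebraic over a finite field. We fix $q\in k^\times$ that is not a root of unity.

The use of such a parameter to control the vanishing of cohomology goes back to Schulz \cite{Sc} and to Jorgensen and \c Sega \cite{JS1,JS2}. The latter authors also showed that Tate cohomology can vanish in one direction only \cite{JS3}. Here we need one module that excludes such behaviour in one direction for {\it all} complexes, while allowing it in the other direction. We obtain it through Koszul duality, from the $q$-derivatives of $k[x,y]$.

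\subsection{A one-sided test module}

Let $\Lambda=k\langle\xi,\eta\rangle/(\xi^2,\eta^2,\xi\eta+\eta\xi)$. Let $\zeta\Lambda$, $\alpha\Lambda$ and $\beta\Lambda$ be free right $\Lambda$-modules of rank one. We make them bimodules, free also on the left, by
\begin{gather*}
\xi\zeta=-\zeta\xi,\qquad\xi\alpha=-q\alpha\xi,\qquad\xi\beta=-\beta\xi,\\
\eta\zeta=-\zeta\eta,\qquad\eta\alpha=-\alpha\eta,\qquad\eta\beta=-q\beta\eta.
\end{gather*}
The element $\rho=\alpha\xi+\beta\eta$ satisfies $\xi\rho=\beta\eta\xi=\rho\xi$ and $\eta\rho=\alpha\xi\eta=\rho\eta$. So $\zeta\otimes\zeta\mapsto(q-1)\rho$ defines a bimodule map $\zeta\Lambda\otimes_\Lambda\zeta\Lambda\to\alpha\Lambda\oplus\beta\Lambda$. With this multiplication,
$$A=\begin{pmatrix}\Lambda&0&0\\ \zeta\Lambda&\Lambda&0\\ \alpha\Lambda\oplus\beta\Lambda&\zeta\Lambda&\Lambda\end{pmatrix}$$
is an algebra of dimension $28$. Let $e_0,e_1,e_2$ be its diagonal idempotents and $J$ its radical. The quiver of $A$ has loops $\xi,\eta$ at each vertex, arrows $\zeta:0\to1$ and $\zeta:1\to2$, and arrows $\alpha,\beta:0\to2$. Here an arrow $i\to j$ lies in $e_jAe_i$. The algebra is graded by path length. Its part of degree two has the basis formed by the three paths $\xi\eta$, the two paths $\zeta\xi$, the two paths $\zeta\eta$, and $\alpha\xi,\alpha\eta,\beta\xi,\beta\eta$.

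Let $F$ be a minimal cochain complex of finitely generated projective right $A$-modules. Write $F^n=\bigoplus_{i=0}^2W_i^n\otimes_ke_iA$. Modulo $J^2$, the differential has the form
\begin{equation}\label{eq-d}
x\otimes\xi+y\otimes\eta+z\otimes\zeta+a\otimes\alpha+b\otimes\beta.
\end{equation}
The arrows act by left multiplication, and the coefficients are linear maps
$$x,y:W_i^n\to W_i^{n+1},\qquad z:W_i^n\to W_{i+1}^{n+1},\qquad a,b:W_0^n\to W_2^{n+1}.$$
Expanding in the basis above, we see that the square of \eqref{eq-d} is zero if and only if
\begin{equation}\label{eq-rel}
\begin{gathered}
xy=yx,\quad zx=xz,\quad zy=yz,\quad ay=ya,\quad bx=xb,\\
ax-qxa=(1-q)z^2=by-qyb.
\end{gathered}
\end{equation}
Thus \eqref{eq-rel} holds for every minimal complex. Conversely, any maps satisfying \eqref{eq-rel} define a minimal complex with differential \eqref{eq-d}.

We now define four left $A$-modules annihilated by $J^2$. In each case, all actions of arrows that are not listed are zero.
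\begin{itemize}
\item For $i=0,1$, the module $N_i$ has basis $u,v$ at the vertices $i,i+1$, and $\zeta u=v$.
\item For $\lambda=0,1$, the module $M_\lambda$ has basis $u_0,u_1,v_1,v_2$, where the subscript is the vertex, and
$$\zeta u_0=v_1,\qquad\alpha u_0=v_2,\qquad\xi u_1=v_1,\qquad\zeta u_1=\lambda v_2.$$
\end{itemize}
Put $M=N_0\oplus N_1\oplus M_0\oplus M_1$, a module of dimension $12$.

\begin{lemma}\label{lem-test}
For a minimal complex $F$, consider the maps
\begin{equation}\label{eq-tests}
z:W_i^n\to W_{i+1}^{n+1}\ \ (i=0,1),\qquad ax-\lambda z^2:W_0^{n-1}\to W_2^{n+1}\ \ (\lambda=0,1).
\end{equation}
If $H^n(F\otimes_AM)=0$ for $n\ll0$, then these maps are bijective for $n\ll0$. If they are bijective for all $n$, then $F\otimes_AM$ is acyclic.
\end{lemma}

\begin{proof}
Since $J^2M=0$, the differential of $F\otimes_AM$ is given by \eqref{eq-d}. So $F\otimes_AN_i$ is the direct sum over $n$ of the two-term complexes $z:W_i^n\to W_{i+1}^{n+1}$. Likewise $F\otimes_AM_\lambda$ is the direct sum of the two-term complexes
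$$W_0^n\oplus W_1^n\to W_1^{n+1}\oplus W_2^{n+1},\qquad(w_0,w_1)\mapsto(zw_0+xw_1,\ aw_0+\lambda zw_1).$$
Suppose that the maps $z$ are bijective in the degrees involved, and write $w_1=zw$. The first component is then $z(w_0+xw)$. Eliminating $w_0$ shows that this map is bijective if and only if $ax-\lambda z^2$ is.
\end{proof}

\begin{proposition}\label{prop-negative}
If $F$ is minimal and $H^n(F\otimes_AM)=0$ for $n\ll0$, then $F^n=0$ for $n\ll0$.
\end{proposition}

\begin{proof}
We work throughout in sufficiently negative degrees, where the maps \eqref{eq-tests} are bijective. It suffices to show that $V^n=W_0^n$ vanishes. Put $a'=z^{-2}a$ and $b'=z^{-2}b$, which map $V^n$ to $V^{n-1}$. By \eqref{eq-rel},
$$a'y=ya',\qquad b'x=xb',\qquad a'x-qxa'=1-q=b'y-qyb'.$$
Both $a'x$ and $\theta=a'x-1$ are bijective. In particular $x:V^n\to V^{n+1}$ is injective. So $\dim V^n$ does not increase as $n\to-\infty$, and $x$ is bijective for $n\ll0$.

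Consider the endomorphisms $\sigma=x^{-1}y$ and $\pi=xb'$ of $V^n$. The relations give $\theta x=qx\theta$ and $\theta y=y\theta$, whence $\theta\sigma\theta^{-1}=q^{-1}\sigma$. As $q$ is not a root of unity, $\sigma$ is nilpotent. On the other hand, $\pi\sigma=b'y$ and $\sigma\pi=yb'$, so $\pi\sigma-q\sigma\pi=1-q$. By induction,
$$\pi\sigma^j-q^j\sigma^j\pi=(1-q^j)\sigma^{j-1}\qquad(j\geq1).$$
Thus $\sigma^j=0$ implies $\sigma^{j-1}=0$. It follows that the identity $\sigma^0$ of $V^n$ is zero.
\end{proof}

The corresponding statement in the positive direction is false.

\begin{proposition}\label{prop-positive}
There is a minimal complex $F$, with $F^n\neq0$ for all $n\geq0$, such that $F\otimes_AM$ is acyclic and $H^n(F)=0=H_n(F^*)$ for all $n\geq3$.
\end{proposition}

\begin{proof}
Let $S=k[x,y]$ with its usual grading, and put $W_i^n=S_{n-i}$. Let $x,y$ act by multiplication and $z$ as the identity, and set
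$$a(x^iy^j)=(1-q^i)x^{i-1}y^j,\qquad b(x^iy^j)=(1-q^j)x^iy^{j-1}.$$
The relations \eqref{eq-rel} hold, so \eqref{eq-d} defines a minimal complex $F$. The map $ax-\lambda z^2$ multiplies $x^iy^j$ by $1-q^{i+1}-\lambda$, which is non-zero for $\lambda=0,1$. So $F\otimes_AM$ is acyclic by Lemma \ref{lem-test}.

Let $C$ be the complex with $C^n=S_n\otimes_k\Lambda$ and differential $x\otimes\xi+y\otimes\eta$. It is the Koszul complex of the regular sequence $x,y$, graded by polynomial degree. Its only cohomology is $S_0\otimes\xi\eta$, in degree zero. For each $j$, the summands of $F$ with $i\geq j$ form a subcomplex. The factors of this filtration, which splits in each degree, are the complexes $C\otimes_\Lambda e_iA$ shifted by $i$, for $i=0,1,2$. Their $A$-duals are the corresponding shifts of $\Hom_{\Lambda^{op}}(C,Ae_i)$.

Now $e_iA$ is a free left $\Lambda$-module. The right $\Lambda$-module $Ae_i$ is free too, hence injective, as $\Lambda$ is self-injective. So the $i$-th factor and its dual are exact away from degree $i\leq2$.
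\end{proof}

\subsection{The counterexamples}

We glue $M$ to $A$ so that exactness of a complex includes the test of Proposition \ref{prop-negative}. Triangular extensions were used in a similar spirit by Cummings \cite{C}, to make finiteness of the finitistic dimension one-sided.

Let $\Delta=k[t_1,t_2]/(t_1,t_2)^2$, with radical $\mathfrak n$. Regard $DM$ as a $\Delta$-$A$-bimodule with $\mathfrak n\,DM=0$, and put
$$R=\begin{pmatrix}A&0\\ DM&\Delta\end{pmatrix}.$$
Then $\dim_kR=28+12+3=43$. Let $e$ and $f$ be the identity elements of $A$ and $\Delta$. For a complex $P$ of finitely generated projective left $A$-modules we have
\begin{equation}\label{eq-dual}
DM\otimes_AP\cong D(P^*\otimes_AM).
\end{equation}
We consider the following property of a finite-dimensional algebra.
\begin{enumerate}
\item[$(*)$] If $T$ is a minimal chain complex of finitely generated projective left modules with $H_n(T)=0$ for $n\ll0$, then $T_n=0$ for $n\ll0$.
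\end{enumerate}

\begin{lemma}\label{lem-star}
Over an algebra $B$ with property $(*)$, every finitely generated right module in ${}^\perp B$ is projective. So is every finitely generated Gorenstein projective left module.
\end{lemma}

\begin{proof}
Let $N\in{}^\perp B$ be a finitely generated right module. The $B$-dual of its minimal projective resolution is a minimal complex that is exact in negative degrees. By $(*)$, $N$ has finite projective dimension. Since $N\in{}^\perp B$, it is projective. If $G$ is a finitely generated Gorenstein projective left module, then $G^*\in{}^\perp B$, so $G\cong G^{**}$ is projective.
\end{proof}

\begin{proposition}\label{prop-R}
The algebra $R$ has property $(*)$, and it has a finitely generated non-projective left module in ${}^\perp R$.
\end{proposition}

\begin{proof}
Let $T$ be as in $(*)$. Write $T_n=(Re\otimes_AP_n)\oplus G_n$, where $P_n$ is a projective $A$-module and $G_n\cong(Rf)^{r_n}=\Delta^{r_n}$. Since $\Hom_R(Re,Rf)=eRf=0$, the first summands form a subcomplex $Re\otimes_AP$, with $P$ minimal. The quotient $G$ is a minimal complex of free $\Delta$-modules. Multiplying by $f$ gives an exact sequence of complexes of $\Delta$-modules
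$$0\to DM\otimes_AP\to fT\to G\to0.$$
By minimality, the differential maps $fT_n$ into $(DM\otimes_AP_{n-1})\oplus\mathfrak nG_{n-1}$, which is annihilated by $\mathfrak n$. So $\mathfrak nG_n$ consists of cycles of $fT$, and these are boundaries for $n\ll0$. Projecting to $G$, we find that $\mathfrak nG_n$ lies in the image of $G_{n+1}\to G_n$. This map factors through $G_{n+1}/\mathfrak nG_{n+1}$. Hence $2r_n\leq r_{n+1}$ for $n\ll0$, which forces $r_n=0$ for $n\ll0$.

It follows that $DM\otimes_AP$ is exact in all sufficiently negative degrees. By \eqref{eq-dual} and Proposition \ref{prop-negative}, applied to $P^*$, we get $P_n=0$ for $n\ll0$. This proves $(*)$.

Now take $F$ from Proposition \ref{prop-positive}, and put $P=F^*$ and $T=Re\otimes_AP$. The complex $eT=P$ is exact in degrees $\geq3$, and $fT=DM\otimes_AP$ is acyclic by \eqref{eq-dual}. So $\cdots\to T_3\to T_2$ is an infinite minimal projective resolution of $X=\Coker(T_3\to T_2)$. In particular $X$ is not projective. Since $eR=A$, we have $\Hom_R(T,R)\cong\Hom_A(P,A)\cong F$. Therefore $\Ext^i_R(X,R)\cong H^{i+2}(F)=0$ for all $i\geq1$.
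\end{proof}

To raise the dominant dimension, we pass to the replicated algebras of $R$; see \cite{AI}.

\begin{theorem}\label{thm-counter}
For every $s\geq0$ there is a $k$-algebra $B$ of dimension $43(2s+1)$ with the following properties.
\begin{enumerate}
\item[$(1)$] $E^i({}_BB)$ and $E^i(B_B)$ are projective for $0\leq i<s$.
\item[$(2)$] Every finitely generated right module in ${}^\perp B$ is projective.
\item[$(3)$] Some finitely generated left module in ${}^\perp B$ is not Gorenstein projective.
\end{enumerate}
In particular, $B$ is right but not left weakly Gorenstein, and {\bf WGSC} is false.
\end{theorem}

\begin{proof}
Let $B$ be the matrix algebra with diagonal idempotents $\varepsilon_0,\dots,\varepsilon_s$, where $\varepsilon_jB\varepsilon_j=R$, $\varepsilon_{j-1}B\varepsilon_j=DR$, and all other entries are zero. Then $B\varepsilon_0=R$. For $j<s$, the module $D(\varepsilon_jB)\cong B\varepsilon_{j+1}$ is projective-injective and is supported on $\varepsilon_j,\varepsilon_{j+1}$.

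Suppose that a module is supported on $\varepsilon_0,\dots,\varepsilon_i$ with $i<s$. Its injective envelope is a sum of summands of the $D(\varepsilon_jB)$ with $j\leq i$. So this envelope is projective, and the cosyzygy is supported on $\varepsilon_0,\dots,\varepsilon_{i+1}$. By induction, $E^i(B\varepsilon_0)$ is projective for $i<s$. This proves (1) for $_BB$. The algebra $B^{op}$ arises from $R^{op}$ by the same construction, so (1) holds for $B_B$ as well.

We next show that $B$ has property $(*)$. Suppose that $T$ violates it. Let $j$ be the largest index such that a summand of $B\varepsilon_j$ occurs in $T_n$ for infinitely many $n<0$. We have $\varepsilon_jB\varepsilon_l=0$ for $l<j$. So in sufficiently negative degrees $\varepsilon_jT$ is an exact minimal complex of projective $R$-modules, with infinitely many non-zero terms. This contradicts Proposition \ref{prop-R}. Now (2) follows from Lemma \ref{lem-star}.

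Finally, regard the module $X$ of Proposition \ref{prop-R} as a $B$-module supported on $\varepsilon_0$. Its minimal projective resolution over $R$ is also one over $B$. So $X$ is not projective, and $\Ext^i_B(X,B\varepsilon_0)=\Ext^i_R(X,R)=0$ for $i\geq1$. The modules $B\varepsilon_j$ with $j\geq1$ are injective, whence $X\in{}^\perp B$. By Lemma \ref{lem-star}, $X$ is not Gorenstein projective.
\end{proof}

\begin{remark}
By (1), these algebras satisfy the Auslander condition on both sides in all degrees below $s$. So the hypotheses of \cite[Theorem 4.9]{H2} and of Theorem \ref{thm-two} cannot be restricted to any fixed finite range of degrees. The construction needs the parameter $q$, and it does not decide {\bf WGSC} for algebras over finite fields.
\end{remark}

\end{document}
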